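\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{Invariant manifolds for the porous medium equation by Hilbert space methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Seis's invariant manifold theorem for the porous medium equation near the Barenblatt solution. It covers all dimensions, all exponents $m>1$ and small Lipschitz perturbations. It uses no heat kernel bounds, singular integrals, truncation of the equation or abstract center manifold theory. The manifolds are of class $C^1$, and the flow on them is $C^1$ conjugate to the linear flow. One clause of the original statement, a quadratic bound on the manifold, turns out to be false for certain exponents, for instance for $m=2$ in the plane. We prove this bound whenever a $C^1$ manifold can satisfy it, which includes all irrational $m$. In the remaining cases we prove it up to a logarithm.
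\end{abstract}

\section{Introduction}

\subsection{Motivation}

Nonnegative solutions of finite mass of the porous medium equation
\[
\partial_t u-\Delta u^m=0\quad\text{in }\R^N,\qquad m>1,
\]
behave for large times like the Barenblatt solution of the same mass \cite{Vazquez}. The corrections to this behavior are governed by the spectrum of the linearized equation. Angenent \cite{Angenent} obtained a complete expansion in one dimension, and Denzler, Koch and McCann \cite{DKM} treated the fast diffusion range $m<1$. For $m>1$ in several dimensions, Seis computed the spectrum in \cite{Seis14} and constructed in \cite{Seis15} finite-dimensional invariant manifolds that attract nearby solutions at any prescribed exponential rate.

The proof in \cite{Seis15} is long, mainly because the data are only Lipschitz and the equation degenerates at the free boundary. It follows a program of Koch \cite{Koch99} and Kienzler \cite{Kienzler}, surveyed in \cite{KochLamm}. One studies the intrinsic metric of the linear operator and derives local regularity and Gaussian kernel bounds. Calder\'on--Zygmund theory and Muckenhoupt weights then give estimates in Carleson-type norms. Finally the equation is truncated, so that the center manifold and foliation theorems of \cite{Koch97} apply. Seis and Winkler \cite{SeisWinkler} took the same route for the thin film equation, and we know of no other.

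Here we replace this route by energy estimates and the implicit function theorem. No result of \cite{Seis14,Seis15} is used. From the literature we need only the decomposition of polynomials into spherical harmonics and three textbook Sobolev inequalities, stated in Section \ref{S:3.1}.

\subsection{The method}

There are three ingredients.

First, the eigenfunctions of the linearized operator are polynomials, and a partial derivative of one of them is a sum of two eigenfunctions of an operator of the same family. This identifies the domains of all powers of the operator, with no local analysis at the boundary. The underlying property of orthogonal polynomials on the ball is known, see for instance \cite{Figueroa}.

Second, Lipschitz bounds follow from $L^2$ bounds alone. A nonlinear map preserves Lipschitz bounds if it commutes with adding constants, is smoothing in $L^2$, and obeys an off-diagonal estimate of the type introduced by Gaffney and Davies \cite{Gaffney,Davies}. We see this by cutting off the \emph{datum} at dyadic distances from a point, and we apply it to the Picard iterates. Off-diagonal estimates also occur in \cite{Kienzler,Seis15}, as a step towards kernel bounds for the linear equation.

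Third, we parametrize the manifold directly by the linear flow, as in the method of Cabr\'e, Fontich and de la Llave \cite{CFL}. Resonances are absorbed by logarithmic terms, a device familiar from the $C^1$ linearization of ordinary differential equations \cite{Hartman,BNY}.

Resonances, which already occur in \cite{Angenent}, also force a correction to the theorem. In \cite{Seis15} the manifold is asserted to be quadratically close to its tangent space. We show that this can fail, and we determine exactly when a $C^1$ manifold with this property exists. All other assertions are proved without restriction.

Section \ref{S:2} states the results. Sections \ref{S:3} and \ref{S:4} treat the linear and the nonlinear equation, and Section \ref{S:5} completes the proof of the main theorem. Section \ref{S:6}, on which that proof does not depend, discusses the resonances.

\section{New variables and main theorem}\label{S:2}

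Let $B$ be the unit ball in $\R^N$, $N\ge1$, and set
\[
\sigma=\frac{2-m}{m-1}>-1,\qquad \rho(z)=\tfrac12(1-|z|^2),\qquad d\mu_s=\rho^s\,dz,\qquad L^2_s=L^2(B,\mu_s).
\]
In self-similar variables the Barenblatt pressure is $\rho_+$. Following \cite{Koch99,Seis15}, a nearby pressure $v(t,x)$ is described by $1+w(t,z)=\sqrt{2v(t,x)+|x|^2}$, where $x=(1+w)z$. The invariant manifold theorem concerns the resulting \emph{perturbation equation} on $B$,
\begin{equation}\label{pert}
\partial_tw+\cL w=\beta\rho F-\rho^{-\sigma}\nabla\cdot(\rho^{\sigma+1}zF),\qquad F=F(w)=\frac{|\nabla w|^2}{1+w+z\cdot\nabla w},
\end{equation}
where $\beta=N+2\sigma+1$ and $\cL=-\rho\Delta+(\sigma+1)z\cdot\nabla$.

We write $\|g\|=\max\{\|g\|_{L^\infty},\|\nabla g\|_{L^\infty}\}$ for the norm of $C^{0,1}=C^{0,1}(\overline B)$, and $\cB_\eps$ for the closed ball of radius $\eps$ in this space. The inner product of $L^2_\sigma$ is $\langle\cdot,\cdot\rangle$. A \emph{solution} of \eqref{pert} is a function $w$, continuous in time with values in $L^2_\sigma$, such that $w(t)\in\cB_\eta$ for all $t$ and
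\begin{equation}\label{weak}
\frac d{dt}\langle w,\zeta\rangle+\int\nabla w\cdot\nabla\zeta\,d\mu_{\sigma+1}=\int F(w)(\beta\zeta+z\cdot\nabla\zeta)\,d\mu_{\sigma+1}
\end{equation}
for all polynomials $\zeta$. Here $\eta=\eta(N,\sigma)$ is a small constant, fixed in Section \ref{S:4.2}. Let $0=\lambda_0<\lambda_1<\dots$ be the distinct eigenvalues of $\cL$ on $L^2_\sigma$ (see Lemma \ref{L:spec}), and put $\gamma=\lambda_1/2$.

\begin{theorem}[Well-posedness]\label{T:wp}
There is $\eps_0>0$ such that \eqref{pert} has a unique solution $w(t)=S^t(g)$, $t\ge0$, for every datum $g\in\cB_{\eps_0}$. It is classical for $t>0$, and
\begin{equation}\label{stab}
\|S^t(g)\|+e^{\gamma t}\|\nabla S^t(g)\|_{L^\infty}\lesssim\|g\|.
\end{equation}
\end{theorem}

By uniqueness, $S^t$ is the semi-flow of \cite{Seis15}. Its further regularity properties stated there are not part of the invariant manifold theorem and will not be needed.

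Fix $K\in\N_0$. Let $E_c$ be the span of the eigenfunctions for $\lambda_0,\dots,\lambda_K$, let $E_s$ be its orthogonal complement in $L^2_\sigma$, and let $P_c,P_s$ be the projections. We call $K$ \emph{nonresonant} if
\begin{equation}\label{NR}
q(\psi,\psi',\psi''):=\int(\nabla\psi\cdot\nabla\psi')\,z\cdot\nabla\psi''\,d\mu_{\sigma+1}=0
\end{equation}
whenever $\psi,\psi'\in E_c$ and $\psi''\in E_s$ are eigenfunctions with eigenvalues $\nu$, $\nu'$ and $\nu+\nu'$.

\begin{theorem}[Invariant manifolds]\label{T:main}
Let $K\in\N_0$ and $e^{-\lambda_{K+1}}<\Lambda<e^{-\lambda_K}$. There are $\eps,\tilde\eps>0$ and a $C^1$ map $\theta:E_c\to E_s\cap C^{0,1}$ such that $W_c=\{g_c+\theta(g_c):g_c\in E_c\}$ and $W_c^\loc=W_c\cap\cB_\eps$ have the following properties.
\begin{enumerate}
\item (Tangency) $\theta(0)=0$ and $D\theta(0)=0$. If $K$ is nonresonant, then
\begin{equation}\label{quad}
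\|\theta(g_c)\|\lesssim\|g_c\|^2\quad\text{for all }g_c\in E_c\cap\cB_\eps.
\end{equation}
Otherwise \eqref{quad} holds with an additional factor $\big|\log\|g_c\|\big|$.
\item (Invariance) If $g\in W_c\cap\cB_{\tilde\eps}$, then $S^t(g)\in W_c^\loc$ for all $t\ge0$.
\item (Attraction) For every $g\in\cB_{\tilde\eps}$ there is a unique $\tilde g\in W_c^\loc$ such that $S^t(\tilde g)\in W_c^\loc$ and $\|S^t(g)-S^t(\tilde g)\|\lesssim\Lambda^t$ for all $t\ge0$.
\item (Negative semi-orbits) If $\{w(t)\}_{t\le0}$ is a solution with values in $\cB_\eps$, then $w(t)\in W_c^\loc$ for all $t\le0$.
\end{enumerate}
Moreover, the flow on $W_c^\loc$ is $C^1$ conjugate to the flow $e^{-t\cL}$ on $E_c$.
\end{theorem}

This is \cite[Theorem 2.2]{Seis15}, with the misprinted range of $\Lambda$ read as in Section 6 of that paper, and with attraction for all small data as intended there. For $t>0$ the norm in the third property is the $C^1$ norm. The one thing we do not assert is \eqref{quad} for resonant $K$. The next result shows why.

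\begin{theorem}[Resonances]\label{T:res}
\leavevmode
\begin{enumerate}
\item $K$ is nonresonant if $m$ is irrational, if $K\le1$, or if $\lambda_{K+1}>2\lambda_K$.
\item If $N\ge2$, $m=1+2/N$ and $K\in\{2,3\}$, then no map $\theta$, of any regularity, satisfies both \eqref{quad} and the invariance property.
\item If $K$ is resonant, then no $C^1$ map $\theta$ satisfies \eqref{quad} together with invariance and attraction.
\end{enumerate}
\end{theorem}

The argument for \eqref{quad} in \cite[Proposition 6.2]{Seis15} sums a geometric series whose ratio exceeds $e^{2\lambda_K-\lambda_{K+1}}$. It therefore requires $\lambda_{K+1}>2\lambda_K$, a case covered by Theorem \ref{T:main}.

\section{The linear problem}\label{S:3}

\subsection{Weighted spaces and the spectrum}\label{S:3.1}

On a bounded convex domain $\Omega\subset\R^D$ one has
\begin{gather*}
\|uv\|_{H^j}\lesssim\|u\|_{L^\infty}\|v\|_{H^j}+\|v\|_{L^\infty}\|u\|_{H^j},\\
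\|u\|_{H^{j-1}}\lesssim\|u\|_{L^2}^{1/j}\|u\|_{H^j}^{1-1/j}\quad(j\ge1),\qquad \|u\|_{C^2}\lesssim\|u\|_{H^j}\quad(j>2+D/2).
\end{gather*}
These follow from the versions on $\R^D$ \cite[Chapter 13]{Taylor} by Stein's extension theorem \cite[Chapter VI]{Stein}.

Let $H^j_s$ be the space of functions on $B$ whose derivatives of order at most $j$ lie in $L^2_s$. We fix an integer $k\ge N+\sigma+7$.

\begin{lemma}\label{L:sob}
For $s>0$, polynomials are dense in $H^j_s$, and
\begin{align}
\|uv\|_{H^j_s}&\lesssim\|u\|_{L^\infty}\|v\|_{H^j_s}+\|v\|_{L^\infty}\|u\|_{H^j_s},\label{moser}\\
\|u\|_{C^2(\overline B)}&\lesssim\|u\|_{L^2_{\sigma+k}}^{1/k}\|u\|_{H^k_{\sigma+k}}^{1-1/k}.\label{interp}
\end{align}
For $s>-1$,
\begin{equation}\label{hardy}
\|u\|_{H^j_s}+\|\rho\nabla u\|_{H^j_s}\lesssim\|u\|_{H^{j+1}_{s+2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n=\lceil s\rceil$ and $\Omega=\{(z,y)\in B\times\R^n:|y|<\rho(z)^{s/n}\}$. This domain is convex because $\rho^{s/n}$ is concave. For functions of $z$ alone, the norm of $H^j(\Omega)$ is a constant multiple of that of $H^j_s$. This gives \eqref{moser}. It also gives \eqref{interp}, since $N+\lceil\sigma+k\rceil<2(k-3)$. The dilations $u(r\,\cdot)$ converge to $u$ in $H^j(\Omega)$ as $r\uparrow1$. They belong to the unweighted space $H^j(B)$, in which polynomials are dense.

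For $s>-1$ and a polynomial $u$, an integration by parts yields
\[
(s+1)\int u^2d\mu_s=\int\big((N+2s+2)u^2+2u\,z\cdot\nabla u\big)\,d\mu_{s+1}\lesssim\|u\|_{L^2_s}\|u\|_{H^1_{s+2}}.
\]
Applying this to the derivatives of $u$ and using the Leibniz rule gives \eqref{hardy}.
\end{proof}

For $s>-1$ let $\cL_s=-\rho\Delta+(s+1)z\cdot\nabla$, so that $\cL=\cL_\sigma$. For polynomials,
\begin{equation}\label{sym}
\int u\,\cL_sv\,d\mu_s=\int\nabla u\cdot\nabla v\,d\mu_{s+1}.
\end{equation}
Let $\cP_{n\ell}$ be the span of the functions $|z|^{2i}Y(z)$, where $Y$ is a homogeneous harmonic polynomial of degree $\ell$ and $\ell+2i\le n$. For $n-\ell\in2\N_0$, let $V^s_{n\ell}$ be the orthogonal complement of $\cP_{n-2,\ell}$ in $\cP_{n\ell}$ with respect to $L^2_s$. For other indices put $V^s_{n\ell}=\{0\}$. By the theory of spherical harmonics, the spaces $V^s_{n'\ell}$ with $n'\le n$ form an orthogonal decomposition of the polynomials of degree at most $n$. Hence all of them together span $L^2_s$.

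\begin{lemma}\label{L:spec}
On $V^s_{n\ell}$, the operator $\cL_s$ is multiplication by
\[
\lambda^s_{n\ell}=(s+1)n+\tfrac12(n-\ell)(n+\ell+N-2).
\]
Moreover, $\partial_iV^s_{n\ell}\subset V^{s+1}_{n-1,\ell-1}\oplus V^{s+1}_{n-1,\ell+1}$.
\end{lemma}

\begin{proof}
We have $\Delta(|z|^{n-\ell}Y)=(n-\ell)(n+\ell+N-2)|z|^{n-\ell-2}Y$. Thus $\cL_s-\lambda^s_{n\ell}$ maps $\cP_{n\ell}$ into $\cP_{n-2,\ell}$. By symmetry it preserves $V^s_{n\ell}$, so it vanishes there.

Let $\psi\in V^s_{n\ell}$. If $p$ is a polynomial of degree at most $n-2$, then
\[
\int p\,\partial_i\psi\,d\mu_{s+1}=\int\big((s+1)z_ip-\rho\,\partial_ip\big)\psi\,d\mu_s=0.
\]
Furthermore, $\partial_iY$ is harmonic, and so is $z_iY-c|z|^2\partial_iY$ for a suitable constant $c$. Hence $\partial_i\psi$ contains only harmonics of degrees $\ell\pm1$.
\end{proof}

In particular $\lambda^\sigma_{n\ell}\ge(\sigma+1)n$. So the spectrum of $\cL$ is discrete, its kernel consists of the constants, and $\lambda_1=\sigma+1$ belongs to the linear functions. For $j\ge-1$, let $\cH^j$ be the completion of the polynomials under
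\[
\|u\|_j=\|(1+\cL)^{j/2}u\|_{L^2_\sigma}.
\]

\begin{lemma}\label{L:scale}
For $j\in\N_0$ we have $\cH^j=H^j_{\sigma+j}$ with equivalent norms. In particular, $\cH^k$ is a Banach algebra contained in $C^2(\overline B)$.
\end{lemma}

\begin{proof}
It suffices to consider polynomials. Write $\|u\|_{j,s}=\|(1+\cL_s)^{j/2}u\|_{L^2_s}$, and let $u_{n\ell}$ be the component of $u$ in $V^s_{n\ell}$. By Lemma \ref{L:spec}, each space $V^{s+1}_{n'\ell'}$ receives contributions from at most two of the functions $\partial_iu_{n\ell}$. Also $\lambda^{s+1}_{n-1,\ell\pm1}\le\lambda^s_{n\ell}+n\lesssim\lambda^s_{n\ell}$. With \eqref{sym} we get
\[
\|\partial_iu\|_{j,s+1}^2\lesssim\sum_{n,\ell}(1+\lambda^s_{n\ell})^j\|\nabla u_{n\ell}\|^2_{L^2_{s+1}}\le\|u\|^2_{j+1,s}.
\]
Iteration gives $\|\nabla^ju\|_{L^2_{\sigma+j}}\lesssim\|u\|_j$, and hence $\|u\|_{H^j_{\sigma+j}}\lesssim\|u\|_j$.

The converse is trivial for $j=0$ and follows from \eqref{sym} and \eqref{hardy} for $j=1$. By \eqref{hardy}, $\cL$ maps $H^{j+2}_{\sigma+j+2}$ boundedly into $H^j_{\sigma+j}$, which gives the step from $j$ to $j+2$. The last assertion follows from \eqref{moser} and \eqref{interp}.
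\end{proof}

\subsection{Energy estimates}

Our right-hand sides will have the form
\[
\cM G=(\sigma+1)G-\rho\,z\cdot\nabla G,
\]
or, weakly,
\begin{equation}\label{Mweak}
\langle\cM G,\zeta\rangle=\int G\big((\beta+1)\zeta+z\cdot\nabla\zeta\big)\,d\mu_{\sigma+1}.
\end{equation}
Using \eqref{Mweak} for $j=0$, and \eqref{hardy} with Lemma \ref{L:scale} for $j\ge1$, we find
\begin{equation}\label{Mbound}
\|\cM G\|_{j-1}\lesssim\|G\|_{H^j_{\sigma+j+1}}.
\end{equation}

Call a pair $(\chi,T)$ \emph{admissible} if $0<T\le1$ and $\chi$ is a Lipschitz function on $B$ with $\rho|\nabla\chi|^2\le1/T$. Set
\begin{gather*}
|f|_t^2=\sum_{j=0}^kt^j\|f\|_j^2,\qquad
[u]^2=\sup_{0<t\le1}|u(t)|_t^2+\sum_{j=0}^k\int_0^1t^j\|u\|_{j+1}^2\,dt,\\
[u]_{\chi,T}^2=\sup_{0\le t\le T}\|e^{-\chi}u(t)\|_0^2+\int_0^T\|e^{-\chi}\nabla u\|^2_{L^2_{\sigma+1}}dt.
\end{gather*}
For $g\in\cH^0$ and $f\in L^2((0,1);\cH^{-1})$, expansion in eigenfunctions yields a unique solution $u\in C([0,1];\cH^0)\cap L^2((0,1);\cH^1)$ of $\partial_tu+\cL u=f$, $u(0)=g$.

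\begin{lemma}\label{L:energy}
This solution satisfies
\begin{equation}\label{smooth}
[u]^2\lesssim\|g\|_0^2+\sum_{j=0}^k\int_0^1t^j\|f\|_{j-1}^2\,dt,
\end{equation}
and $u\in C((0,1];\cH^k)$ if the right-hand side is finite. If $f=\cM G$, then, uniformly over admissible pairs,
\begin{equation}\label{DG}
[u]^2_{\chi,T}\lesssim\|e^{-\chi}g\|_0^2+\int_0^T\|e^{-\chi}G\|^2_{L^2_{\sigma+1}}dt.
\end{equation}
\end{lemma}

\begin{proof}
Each coefficient of $u$ solves an equation $\dot y+\lambda y=\varphi$. Put $\nu=1+\lambda$ and $\omega(t)=e^{-2t}(2k+t\nu)^k$. Then $\dot\omega\le(\nu/2-2)\omega$, and so
\[
\frac d{dt}(\omega y^2)+\nu\,\omega y^2\le\frac2\nu\,\omega\varphi^2.
\]
Since $\omega\sim\sum_{j\le k}(t\nu)^j$ on $[0,1]$, integrating and summing over the modes gives \eqref{smooth}. It also shows that the expansion converges in $\cH^k$, locally uniformly on $(0,1]$.

For \eqref{DG}, test the equation with $e^{-2\chi}u$. By \eqref{Mweak} and Young's inequality,
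\[
\frac d{dt}\|e^{-\chi}u\|_0^2+\|e^{-\chi}\nabla u\|^2_{L^2_{\sigma+1}}\le\frac CT\|e^{-\chi}u\|_0^2+C\|e^{-\chi}G\|^2_{L^2_{\sigma+1}}.
\]
Gronwall's lemma on $[0,T]$ completes the proof.
\end{proof}

For large times we use the spaces
\[
X^j_a=\big\{u:\ e^{at}u\in C_b([0,\infty);\cH^j)\cap L^2((0,\infty);\cH^{j+1})\big\}.
\]

\begin{lemma}\label{L:inverse}
If $a>0$ is not an eigenvalue, then $\partial_t+\cL$ has a bounded right inverse $\cI_a:X^{j-2}_a\to X^j_a$. The initial value of $\cI_af$ is a combination of eigenfunctions with eigenvalues less than $a$.
\end{lemma}

\begin{proof}
Solve $\dot y+\lambda y=\varphi$ by integrating from $0$ if $\lambda>a$, and from $\infty$ if $\lambda<a$. Then $e^{at}y$ is the convolution of $e^{at}\varphi$ with a kernel of $L^1$ norm $|\lambda-a|^{-1}$ and $L^2$ norm $(2|\lambda-a|)^{-1/2}$. Since $|\lambda-a|\sim1+\lambda$, it remains to sum over the modes.
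\end{proof}

\subsection{From $L^2$ bounds to Lipschitz bounds}

Let $\Lip_\eps$ be the set of functions on $B$ with $\|\nabla g\|_{L^\infty}\le\eps$. The map in the following result need not be linear.

\begin{prop}\label{P:local}
Let $0<t\le1$. Suppose that $\cT:\Lip_\eps\to\cH^k$ satisfies
\begin{gather}
\cT(g+c)=\cT g+c,\qquad|\cT g|_t\le A\|g\|_0,\label{H1}\\
\|e^{-\chi}(\cT g-\cT g')\|_0\le A\|e^{-\chi}(g-g')\|_0\label{H2}
\end{gather}
for all $g,g'\in\Lip_\eps$, all $c\in\R$ and all admissible pairs $(\chi,t)$. Then $\|\nabla\cT g\|_{L^\infty}\le C_0A\eps$, where $C_0$ depends only on $N$, $\sigma$ and $k$.
\end{prop}

\begin{proof}
Fix $z_0\in B$. We may assume $g(z_0)=0$. Put
\[
d=|z-z_0|,\qquad h=t+\rho(z_0),\qquad R=\tfrac13\sqrt{th},\qquad V=R^Nh^\sigma,
\]
and note that $t/3\le R\le h/3\le1/2$.

\emph{Step 1: a local form of \eqref{interp}.} The homothety $Z(y)=(1-R)z_0+Ry$ fixes $z_0$ and maps $B$ onto a set $U\subset B\cap\{d\le2R\}$. As $\rho$ is concave, $1$-Lipschitz and at most $1/2$,
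\[
\tfrac13h\,\rho(y)\le(1-R)\rho(z_0)+R\rho(y)\le\rho(Z(y))\le2h.
\]
Hence $\rho(y)^{\sigma+k}\lesssim(\rho(Z(y))/h)^{\sigma+j}$ for $0\le j\le k$. Since $R^2\sim th$, this gives
\[
\int_B|\nabla^j(f\circ Z)|^2d\mu_{\sigma+k}\lesssim V^{-1}t^j\int_U|\nabla^jf|^2d\mu_{\sigma+j}.
\]
Applying \eqref{interp} to $f\circ Z$ and using Lemma \ref{L:scale}, we obtain
\begin{equation}\label{locinterp}
R\,|\nabla f(z_0)|\lesssim V^{-1/2}\|f\|_{L^2(U,\mu_\sigma)}^{1/k}\,|f|_t^{1-1/k}.
\end{equation}

\emph{Step 2: cutting off the datum.} For $i\ge0$, let $g_i$ be $g$ truncated at the heights $\pm\eps(2^{i+1}R-d)_+$, and let $g_{-1}=0$. Then $g_i\in\Lip_\eps$. Because $|g|\le\eps d$, we have $g_i=g$ where $d\le2^iR$.

For all $r>0$,
\[
\mu_\sigma(B\cap\{d\le r\})\lesssim r^N(r+\rho(z_0))^\sigma.
\]
Indeed, if $\rho(z_0)\ge2r$, then $\rho\sim\rho(z_0)$ on this set. Otherwise the set lies in $\{\rho\le3r\}$, and one uses polar coordinates for small $r$ and $N+\sigma>0$ for the remaining $r$. Consequently
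\[
\|g_i\|_0\lesssim2^{Ci}\eps RV^{1/2}.
\]

\emph{Step 3: summation.} Let $\chi=\frac12\sqrt{1+d/R}$. The pair $(\chi,t)$ is admissible, since
\[
|\nabla\chi|^{-2}=16R(R+d)\ge t(h+d)\ge t\rho.
\]
We have $\chi\le1$ on $U$, and $\chi\ge2^{i/2}/3$ on the support of $g_i-g_{i-1}$. By \eqref{H1} and \eqref{H2}, the functions $f_i=\cT g_i-\cT g_{i-1}$ therefore satisfy
\[
|f_i|_t+\exp(2^{i/2}/3)\,\|f_i\|_{L^2(U,\mu_\sigma)}\lesssim A\,2^{Ci}\eps RV^{1/2}.
\]
Now \eqref{locinterp} gives $|\nabla f_i(z_0)|\lesssim A\eps\,2^{Ci}\exp(-2^{i/2}/(3k))$, which is summable in $i$. Finally $\cT g=\sum_{i\ge0}f_i$, because $\cT0=0$ and $g_i=g$ for large $i$.
\end{proof}

\section{The nonlinear problem}\label{S:4}

\subsection{The logarithmic variable}

The right-hand side of \eqref{pert} equals $\cM F-\rho F$. Put $1+w=e^u$. Then $F=e^uG$ with
\[
G=G(u)=\frac{|\nabla u|^2}{1+z\cdot\nabla u}.
\]
The left-hand side of \eqref{pert} becomes $e^u(\partial_tu+\cL u-\rho|\nabla u|^2)$, and the right-hand side becomes $e^u(\cM G-\rho|\nabla u|^2)$. For classical solutions, \eqref{pert} is thus equivalent to
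\begin{equation}\label{log}
\partial_tu+\cL u=\cN(u):=\cM G(u).
\end{equation}
This equation is invariant under adding constants to $u$.

Expanding the denominator gives $\cN(u)=\sum_{n\ge2}\cN_n(u,\dots,u)$, where
\[
\cN_n(u_1,\dots,u_n)=(-1)^n\cM\Big(\nabla u_1\cdot\nabla u_2\prod_{i=3}^nz\cdot\nabla u_i\Big).
\]
By \eqref{Mbound}, \eqref{moser} and Lemma \ref{L:scale}, for each $j\ge0$,
\begin{equation}\label{tame}
\|\cN_n(u_1,\dots,u_n)\|_{j-1}\le C_j^n\sum_{i=1}^n\|u_i\|_{j+1}\prod_{l\ne i}\|\nabla u_l\|_{L^\infty}.
\end{equation}
We record two consequences. First, if $u,u'\in\Lip_\delta$ with $\delta$ small, then
\begin{equation}\label{small}
\|\cN(u)\|_{j-1}\lesssim\delta\|u\|_{j+1}\quad(0\le j\le k),\qquad|G(u)-G(u')|\lesssim\delta|\nabla(u-u')|.
\end{equation}
Second, for $j\ge k$ and $a\le a_1+\dots+a_n$,
\begin{equation}\label{multi}
\cN_n:X^j_{a_1}\times\dots\times X^j_{a_n}\to X^{j-2}_a\quad\text{has norm at most }C^n,
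\end{equation}
where $C$ depends on $j$ but not on the weights.

\begin{prop}[Lipschitz data]\label{P:short}
If $\eps$ is small and $g\in\Lip_\eps$, then \eqref{log} has a solution $u\in C([0,1];\cH^0)\cap C((0,1];\cH^k)$ with $u(0)=g$, $[u]\lesssim\|g\|_0$ and $\|\nabla u\|_{L^\infty}\lesssim\eps$.
\end{prop}

\begin{proof}
Define $u^n=u^n(g)$ by $u^0=0$ and
\[
\partial_tu^{n+1}+\cL u^{n+1}=\cN(u^n),\qquad u^{n+1}(0)=g.
\]
We claim that there is a constant $A$ such that, for all $n$, all $g,g'\in\Lip_\eps$ and all admissible pairs,
\begin{gather}
[u^n(g)]\le A\|g\|_0,\qquad[u^n(g)-u^n(g')]_{\chi,T}\le A\|e^{-\chi}(g-g')\|_0,\label{ind1}\\
\|\nabla u^n(g)\|_{L^\infty}\le C_0A\eps.\label{ind2}
\end{gather}
This is clear for $n=0$. Assume it for $n$. By Lemma \ref{L:energy} and \eqref{small}, the bounds \eqref{ind1} hold for $n+1$ with the constant $C+CC_0A^2\eps$ in place of $A$. This is at most $A$ if $A=2C$ and $\eps$ is small. Since $\cN$ depends only on the gradient, induction also gives $u^{n+1}(g+c)=u^{n+1}(g)+c$. For each $t\in(0,1]$, Proposition \ref{P:local} thus applies to $g\mapsto u^{n+1}(g)(t)$ and yields \eqref{ind2} for $n+1$. This proves the claim.

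By \eqref{DG} with $\chi=0$, $T=1$ and by \eqref{small},
\[
[u^{n+1}-u^n]_{0,1}\lesssim\eps\,[u^n-u^{n-1}]_{0,1}.
\]
So the iterates converge to a solution $u$, which inherits the bounds by lower semicontinuity. Continuity in $\cH^k$ follows from Lemma \ref{L:energy} with $f=\cN(u)$.
\end{proof}

\begin{prop}[Regular data]\label{P:long}
For $g$ near $0$ in $\cH^k$, equation \eqref{log} has a solution $u\in\R\oplus X^k_\gamma$ with $u(0)=g$. It depends smoothly on $g$, vanishes for $g=0$, and its derivative at $g=0$ is $e^{-t\cL}$.
\end{prop}

\begin{proof}
Let $\bar g$ be the $\mu_\sigma$-mean of $g$. By \eqref{multi}, the map $\cI_\gamma\cN$ is a convergent power series near $0$ in $X^k_\gamma$, starting at order two. The implicit function theorem solves
\[
v=e^{-t\cL}(g-\bar g)+\cI_\gamma\cN(v)
\]
for $v\in X^k_\gamma$, smoothly in $g$. By Lemma \ref{L:inverse}, $g-v(0)$ is a constant. Take $u=v+g-v(0)$.
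\end{proof}

\subsection{Proof of Theorem \ref{T:wp}}\label{S:4.2}

Solve \eqref{log} with datum $\log(1+g)$, by Proposition \ref{P:short} up to time $1$ and by Proposition \ref{P:long} afterwards. The solution is classical for $t>0$, since $\cH^k\subset C^2(\overline B)$. For $t\le1$ we have $\|u\|_{L^\infty}\lesssim\|u\|_0+\|\nabla u\|_{L^\infty}\lesssim\|g\|$, and also $\|u(1)\|_k\lesssim\|g\|$. Hence $w=e^u-1$ solves \eqref{pert} and satisfies \eqref{stab}.

Let $v=w_1-w_2$ be the difference of two solutions. Then $|F(w_1)-F(w_2)|\lesssim\eta(|v|+|\nabla v|)$. Testing the difference of the equations \eqref{weak} with $v$ gives
\[
\frac12\frac d{dt}\|v\|_0^2+\|v\|_1^2\le\|v\|_0^2+C\eta\|v\|_1^2.
\]
We fix $\eta$ so small that $C\eta\le1$, and uniqueness follows. \qed

\medskip
Since $\cH^k$ is a Banach algebra, the construction also shows that
\begin{equation}\label{reg}
\|S^t(g)\|_k\lesssim\|g\|\quad\text{for }t\ge1\text{ and small }\|g\|.
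\end{equation}
Likewise, the maps $S^t$ are smooth on a fixed neighborhood of $0$ in $\cH^k$ and Lipschitz there uniformly in $t\ge0$, with $DS^t(0)=e^{-t\cL}$.

\section{Invariant manifolds}\label{S:5}

Let $\psi_1,\dots,\psi_d$ be an orthonormal eigenbasis of the mean-zero functions in $E_c$, with eigenvalues $\nu_i\in[\lambda_1,\lambda_K]$. We identify $x\in\R^d$ with $\sum x_i\psi_i$, and write $|\cdot|$ for the $L^2_\sigma$ norm on $E_c$. We seek a map $\Phi$ such that $t\mapsto\Phi(e^{-t\cL}x)$ solves \eqref{log}. With $\cD=-\sum\nu_ix_i\partial_{x_i}$, this means
\[
(\cD+\cL)\Phi=\cN(\Phi).
\]
If $K=0$, then $d=0$ and we take $\Phi=0$.

On monomials, $\cD+\cL$ need not be invertible. We therefore introduce
\[
\tau_{ij}(x)=-\frac1{2\lambda_K}\log\big(|x_i|^{2\lambda_K/\nu_i}+|x_j|^{2\lambda_K/\nu_j}\big),
\]
which satisfies $\cD\tau_{ij}=1$. A \emph{logarithmic monomial} of degree $n$ is a monomial $x^\alpha$ with $|\alpha|=n$, multiplied by finitely many (possibly no) factors $\tau_{ij}$ such that $x_ix_j$ divides $x^\alpha$. We define it to be zero where $x^\alpha=0$. Products of logarithmic monomials are again logarithmic monomials.

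\begin{lemma}\label{L:mono}
A logarithmic monomial $p$ of degree $n\ge1$ is $C^1$ on $\{|x|<1\}$, with $|p|\lesssim|x|^{3n/4}$ and $|\nabla p|\lesssim|x|^{3(n-1)/4}$.
\end{lemma}

\begin{proof}
The function $p$ depends only on the variables $x_l$ that divide $x^\alpha$. For such $l$, and for each factor $\tau_{ij}$ of $p$, one of $x_i,x_j$ divides $x^\alpha/x_l$. Where $x^\alpha\ne0$, we thus have
\[
|\tau_{ij}|\lesssim1+\big|\log\max\{|x_i|,|x_j|\}\big|\le1+\big|\log|x^\alpha/x_l|\big|.
\]
Since also $|x_l\partial_l\tau_{ij}|\lesssim1$, it follows that
\[
|p|\lesssim|x^\alpha|^{3/4},\qquad|\partial_lp|\lesssim|x^\alpha/x_l|^{3/4}.
\]
On the open set where all factors $\tau_{ij}$ of $p$ are finite, $p$ is $C^1$ and these bounds persist by continuity. At any other point, $x^\alpha$ vanishes to second order and every $x^\alpha/x_l$ vanishes. The two bounds then show that $\nabla p$ exists, is zero, and is continuous at that point.
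\end{proof}

Let $\kappa_{ij}$ be the projection of $\cN_2(\psi_i,\psi_j)$ onto $\ker(\cL-\nu_i-\nu_j)$.

\begin{prop}\label{P:param}
There is a $C^1$ map $\Phi$ from a ball around $0$ in $\R^d$ to $\cH^k$ such that $t\mapsto\Phi(e^{-t\cL}x)$ solves \eqref{log} for $t\ge0$, and
\begin{equation}\label{expand}
\Phi(x)=x+\sum_{i,j}x_ix_j\tau_{ij}(x)\,\kappa_{ij}+O(|x|^2).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a formal solution.} Let $Q_n$ be the span of the products $p(x)\psi(z)$, where $p$ is a logarithmic monomial of degree $n$ and $\psi$ is an eigenfunction. We claim that $\cD+\cL$ maps $Q_n$ onto itself for $n\ge2$.

Let $\cL\psi=\lambda\psi$, and let $P$ be a polynomial in the variables $\tau_{ij}$ that are permitted for $x^\alpha$. There is at least one such variable. We have
\[
(\cD+\cL)\big(x^\alpha P\,\psi\big)=x^\alpha\big((\lambda-\alpha\cdot\nu+\partial)P\big)\psi,\qquad\partial=\sum\frac{\partial}{\partial\tau_{ij}}.
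\]
The claim follows because $c+\partial$ is surjective on polynomials for every $c\in\R$.

Each $\cN_j$ maps polynomials in $z$ to polynomials in $z$. So we can set $\Phi_1(x)=x$ and choose $\Phi_n\in Q_n$ recursively with
\begin{equation}\label{rec}
(\cD+\cL)\Phi_n=\sum_{j\ge2}\ \sum_{n_1+\dots+n_j=n}\cN_j(\Phi_{n_1},\dots,\Phi_{n_j}).
\end{equation}
For $n=2$ we take $\Phi_2=\sum x_ix_j(\tau_{ij}\kappa_{ij}+\varphi_{ij})$, where $\varphi_{ij}$ is a polynomial in $z$ with $(\cL-\nu_i-\nu_j)\varphi_{ij}=\cN_2(\psi_i,\psi_j)-\kappa_{ij}$.

\emph{Step 2: exact trajectories.} Choose $\Gamma>2\lambda_K$ outside the spectrum, and an integer $M\ge\Gamma/\gamma$. For $|\xi|<1$ let
\[
a_n(\xi)(t)=\Phi_n(e^{-t\cL}\xi),\qquad a=a_1+\dots+a_M.
\]
By Lemma \ref{L:mono}, $a_n$ and its $\xi$-derivative are continuous in $(t,\xi)$ and are $O(e^{-3n\lambda_1t/4})$, with values in a finite-dimensional space of polynomials. As $3\lambda_1/4>\gamma$, the map $\xi\mapsto a_n(\xi)$ is $C^1$ into $X^{k+2}_{n\gamma}$.

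The function $a+r$ solves \eqref{log} exactly if
\[
(\partial_t+\cL)r=\cR(\xi,r):=\cN(a+r)-(\partial_t+\cL)a.
\]
Expand $\cN(a+r)$ multilinearly. The term $\cN_j$ produces $(M+1)^j$ summands. By \eqref{rec}, the summands $\cN_j(a_{n_1},\dots,a_{n_j})$ with $n_1+\dots+n_j\le M$ cancel against $(\partial_t+\cL)a$. Every other summand either contains $r$ or has $n_1+\dots+n_j>M$. By \eqref{multi}, $\cR$ is therefore a convergent power series in
\[
(a_1,\dots,a_M,r)\in X^{k+2}_\gamma\times\dots\times X^{k+2}_{M\gamma}\times X^{k+2}_\Gamma
\]
near zero, with values in $X^k_\Gamma$ and starting at order two.

The implicit function theorem now gives a $C^1$ solution $\xi\mapsto r(\xi)\in X^{k+2}_\Gamma$ of $r=\cI_\Gamma\cR(\xi,r)$ for $|\xi|\le2\delta$, with some $\delta>0$. The time derivative $\partial_tr=\cR-\cL r$ depends continuously on $\xi$ in $X^k_\Gamma$. Hence $(t,\xi)\mapsto r(\xi)(t)$ is $C^1$ into $\cH^k$. For $|\xi|=\delta$, this map and its first derivatives are $O(e^{-\Gamma t})$.

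\emph{Step 3: definition of $\Phi$.} Every $x$ with $0<|x|<\delta$ can be written uniquely as $x=e^{-t\cL}\xi$ with $t>0$ and $|\xi|=\delta$. Here $e^{-\lambda_Kt}\le|x|/\delta$. From
\[
d\xi=\cL\xi\,dt+e^{t\cL}dx,\qquad\xi\cdot d\xi=0,\qquad\xi\cdot\cL\xi\ge\lambda_1\delta^2,
\]
we see that $t$ and $\xi$ are smooth functions of $x$ with derivatives $O(e^{\lambda_Kt})$. Define $\Phi(0)=0$ and
\[
\Phi(x)=\sum_{n=1}^M\Phi_n(x)+r(\xi)(t).
\]
Since $\Gamma>2\lambda_K$, the last term is $O(|x|^2)$ and its derivative is $O(|x|)$. With Lemma \ref{L:mono}, this shows that $\Phi$ is $C^1$ and satisfies \eqref{expand}. Finally, $\Phi(e^{-s\cL}x)=(a+r)(\xi)(t+s)$ solves \eqref{log} as a function of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $y\in E_c$ as $y=c+x$ with $c$ constant, and define
\[
\Psi(y)=\exp(c+\Phi(x))-1\in\cH^k
\]
for small $y$. This map is $C^1$, and $D\Psi(0)$ is the inclusion of $E_c$. By Proposition \ref{P:param} and the uniqueness of solutions,
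\begin{equation}\label{conj}
S^t(\Psi(y))=\Psi(e^{-t\cL}y)\quad\text{for all }t\ge0.
\end{equation}
Let $O$ be a ball around $0$ in $E_c$ such that $P_c\Psi$ is a bi-Lipschitz $C^1$ diffeomorphism from $2O$ onto its image. Let $\theta$ be $P_s\Psi\circ(P_c\Psi)^{-1}$, multiplied by a cut-off function that equals one on $P_c\Psi(O)$. Then $\Psi(O)\subset W_c$, and $W_c^\loc\subset\Psi(O)$ if $\eps$ is small. Thus \eqref{conj} is the asserted conjugacy.

\emph{Tangency.} Clearly $\theta(0)=0$ and $D\theta(0)=0$. By \eqref{expand},
\[
P_s\Psi(y)=\sum_{i,j}x_ix_j\tau_{ij}(x)\,P_s\kappa_{ij}+O(|y|^2).
\]
This is $O(|y|^2|\log|y||)$ in all cases. If $\psi,\psi',\psi''$ are eigenfunctions with eigenvalues $\nu,\nu',\nu+\nu'$, then
\begin{equation}\label{orth}
2\rho\nabla\psi\cdot\nabla\psi'=(\nu+\nu'-\cL)(\psi\psi')\quad\text{is orthogonal to }\psi''\text{ in }L^2_\sigma.
\end{equation}
So \eqref{Mweak} gives $\langle\cN_2(\psi,\psi'),\psi''\rangle=q(\psi,\psi',\psi'')$. For nonresonant $K$ we conclude that all $P_s\kappa_{ij}$ vanish, and \eqref{quad} follows.

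\emph{Invariance.} The set $\Psi(O)$ is forward invariant by \eqref{conj}. By \eqref{stab}, orbits starting in $\cB_{\tilde\eps}$ stay in $\cB_\eps$ if $\tilde\eps$ is small.

\emph{Attraction.} The map $\Xi(f)=\Psi(P_cf)+P_sf$ is a $C^1$ diffeomorphism near $0$ in $\cH^k$, with $D\Xi(0)=I$. Put $\widehat S=\Xi^{-1}\circ S^1\circ\Xi$. The $C^1$ map $\widehat S-e^{-\cL}$ has zero derivative at the origin, and it vanishes on $E_c$ by \eqref{conj}. On a small ball we therefore have
\begin{equation}\label{straight}
\|\widehat S(f)-e^{-\cL}f\|_k\le(\Lambda-e^{-\lambda_{K+1}})\|P_sf\|_k.
\end{equation}
Let $g\in\cB_{\tilde\eps}$. By \eqref{reg}, the points $f_n=\Xi^{-1}(S^n(g))$, $n\ge1$, lie in this ball if $\tilde\eps$ is small. From \eqref{straight} we get $\|P_sf_{n+1}\|_k\le\Lambda\|P_sf_n\|_k$. Hence, with $y_n=P_cf_n$,
\[
\|P_sf_n\|_k+|y_{n+1}-e^{-\cL}y_n|\lesssim\Lambda^n\|g\|.
\]
Because $\Lambda e^{\lambda_K}<1$, the limit $y=\lim e^{n\cL}y_n$ exists, and
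\[
|y_n-e^{-n\cL}y|\le\sum_{i\ge n}e^{(i+1-n)\lambda_K}|y_{i+1}-e^{-\cL}y_i|\lesssim\Lambda^n\|g\|.
\]
In particular $|y|\lesssim\|g\|$, so the orbit of $\tilde g=\Psi(y)$ lies in $W_c^\loc$ if $\tilde\eps$ is small. Moreover,
\[
\|S^n(g)-S^n(\tilde g)\|_k=\|\Xi(f_n)-\Xi(e^{-n\cL}y)\|_k\lesssim\Lambda^n\|g\|.
\]
The uniform Lipschitz continuity of $S^t$ on $\cH^k$ extends this to all $t\ge1$, and \eqref{stab} covers $t\le1$.

If $\Psi(y')$ is another point with the attraction property, then \eqref{conj} and the bi-Lipschitz property of $P_c\Psi$ give
\[
e^{-\lambda_Kt}|y-y'|\le|e^{-t\cL}(y-y')|\lesssim\Lambda^t
\]
for all $t\ge0$. Hence $y'=y$.

\emph{Negative semi-orbits.} For every $T>0$ we have $w(t)=S^T(w(t-T))$, so \eqref{stab} gives $\|\nabla w(t)\|_{L^\infty}\lesssim e^{-\gamma T}\eps$. Thus $w(t)$ is a small constant, and such constants have the form $e^c-1=\Psi(c)\in W_c$.
\end{proof}

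\section{Resonances}\label{S:6}

In this section we prove Theorem \ref{T:res}. Throughout, $\psi,\psi',\psi''$ are eigenfunctions as in \eqref{NR}, and $q=q(\psi,\psi',\psi'')$. By \eqref{orth}, the right-hand side of \eqref{weak} equals $q$ when $\zeta=\psi''$ and $F$ is replaced by $\nabla\psi\cdot\nabla\psi'$.

\begin{proof}[Proof of part 1]
If $\lambda_{K+1}>2\lambda_K$, there is no such triple. Otherwise put $f=\nabla\psi\cdot\nabla\psi'$ and recall that $q=\langle\cM f,\psi''\rangle$. If $K\le1$, then $\cM f$ is constant, so $q=0$.

If $m$ is irrational, so is $\sigma$. By Lemma \ref{L:spec}, an eigenvalue then determines the degree of its eigenfunctions, and the degree $n$ of $\psi''$ is the sum of the degrees of $\psi$ and $\psi'$. Hence $f$ has degree at most $n-2$, and $\cM f+(n-2)\rho f$ has degree less than $n$. The function $\psi''$ is orthogonal to all polynomials of degree less than $n$, and also to $\rho f$ by \eqref{orth}. So $q=0$.
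\end{proof}

\begin{proof}[Proof of part 2]
We first show that \eqref{quad} and invariance force $q(\psi,\psi,\psi'')=0$. Fix $T>0$, and let $w(t)=S^t(a\psi+\theta(a\psi))$ with $a\downarrow0$. By \eqref{stab}, $F(w)=O(a^2)$. Then \eqref{weak} gives $P_cw(t)=ae^{-\nu t}\psi+O(a^2)$ on $[0,T]$. By invariance and \eqref{quad}, $P_sw(t)=O(a^2)$ in $C^{0,1}$. Taking $\zeta=\psi''$ in \eqref{weak}, we find
\[
e^{2\nu T}\langle w(T),\psi''\rangle-\langle w(0),\psi''\rangle=qa^2T+O(a^3).
\]
By \eqref{quad}, the left-hand side is at most $Ca^2+O(a^3)$ in modulus, where $C$ does not depend on $T$. Hence $|q|T\le C$ for all $T$, and $q=0$.

Now let $N\ge2$ and $m=1+2/N$, so that $\sigma+1=N/2$. By Lemma \ref{L:spec}, $\lambda_j=jN/2$ for $j\le4$. The functions $\psi=z_1z_2$ and $\psi''=1-2|z|^2$ have the eigenvalues $\lambda_2=N$ and $\lambda_4=2N$. For $K\in\{2,3\}$ they lie in $E_c$ and $E_s$ respectively, but
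\[
q(\psi,\psi,\psi'')=-4\int(z_1^2+z_2^2)|z|^2\,d\mu_{\sigma+1}\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part 3]
Suppose that such a map $\theta$ exists. We show that $q=0$ for every triple. If $\nu=\nu'$, this follows from the previous proof by polarization. So let $\nu<\nu'$.

Apply the attraction property to the solution $\Psi(be^{-\nu't}\psi')$. It yields an orbit on the graph of $\theta$ with
\[
w(t)=be^{-\nu't}(\psi'+o(1))\quad\text{in }C^{0,1}\text{ as }t\to\infty.
\]
After a shift in time, $b>0$ is as small as we like and $\|w(t)\|\lesssim be^{-\nu't}$ for $t\ge0$, with a constant independent of $b$. By \eqref{weak}, the projections onto $E_c$ of small orbits on the graph solve an equation
\[
\dot y+\cL y=f(y),\qquad|f(y)-f(y')|\lesssim(|y|+|y'|)|y-y'|.
\]

Given $T>0$, put $a=be^{-(\nu'-\nu)T}$, so that $ae^{-\nu t}\le be^{-\nu't}$ on $[0,T]$. Solve this equation backwards from $P_cw(T)+ae^{-\nu T}\psi$, and write the solution as $P_cw(t)+ae^{-\nu t}(\psi+r(t))$. As long as $|r|\le1$,
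\[
|r(t)|\lesssim\int_t^Te^{(\lambda_K-\nu)(s-t)}\,be^{-\nu's}\,ds\lesssim be^{-\nu't},
\]
because $\lambda_K<\nu+\nu'$. For small $b$ the solution thus exists on $[0,T]$. By invariance, it is the projection of an orbit $\hat w$ on the graph.

Since $D\theta$ is continuous and $D\theta(0)=0$, we have $\hat w-w=ae^{-\nu t}(\psi+o(1))$ in $C^{0,1}$. From here on, $o(1)$ is dominated by a bounded function of $t$ that is independent of $T$ and tends to zero at infinity. For $J(t)=e^{(\nu+\nu')t}\langle\hat w-w,\psi''\rangle$, equation \eqref{weak} gives
\[
\dot J=ab\,(2q+o(1))+O(a^2e^{(\nu'-\nu)t}).
\]
The integral of the last term over $[0,T]$ is $O(ab)$. Moreover $J(0)=O(a)$, and \eqref{quad} gives $J(T)=O(b^2e^{-(\nu'-\nu)T})=O(ab)$. Integrating over $[0,T]$, dividing by $aT$ and letting $T\to\infty$, we obtain $q=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Angenent} S.~Angenent, Large time asymptotics for the porous media equation, in \emph{Nonlinear Diffusion Equations and Their Equilibrium States I}, Springer, 1988, 21--34.

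\bibitem{BNY} P.~Bonckaert, V.~Naudot and J.~Yang, Linearization of germs of hyperbolic vector fields, \emph{C. R. Math. Acad. Sci. Paris} 336 (2003), 19--22.

\bibitem{CFL} X.~Cabr\'e, E.~Fontich and R.~de la Llave, The parameterization method for invariant manifolds I, \emph{Indiana Univ. Math. J.} 52 (2003), 283--328.

\bibitem{Davies} E.~B.~Davies, Heat kernel bounds, conservation of probability and the Feller property, \emph{J. Anal. Math.} 58 (1992), 99--119.

\bibitem{DKM} J.~Denzler, H.~Koch and R.~J.~McCann, Higher-order time asymptotics of fast diffusion in Euclidean space: a dynamical systems approach, \emph{Mem. Amer. Math. Soc.} 234 (2015).

\bibitem{Figueroa} L.~E.~Figueroa, Orthogonal polynomial projection error measured in Sobolev norms in the unit ball, arXiv:1607.00930.

\bibitem{Gaffney} M.~P.~Gaffney, The conservation property of the heat equation on Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 12 (1959), 1--11.

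\bibitem{Hartman} P.~Hartman, On local homeomorphisms of Euclidean spaces, \emph{Bol. Soc. Mat. Mexicana} 5 (1960), 220--241.

\bibitem{Kienzler} C.~Kienzler, Flat fronts and stability for the porous medium equation, arXiv:1403.5811.

\bibitem{Koch97} H.~Koch, On center manifolds, \emph{Nonlinear Anal.} 28 (1997), 1227--1248.

\bibitem{Koch99} H.~Koch, \emph{Non-Euclidean singular integrals and the porous medium equation}, Habilitation thesis, Universit\"at Heidelberg, 1999.

\bibitem{KochLamm} H.~Koch and T.~Lamm, Parabolic equations with rough data, arXiv:1310.3658.

\bibitem{Seis14} C.~Seis, Long-time asymptotics for the porous medium equation: the spectrum of the linearized operator, \emph{J. Differential Equations} 256 (2014), 1191--1223.

\bibitem{Seis15} C.~Seis, Invariant manifolds for the porous medium equation, arXiv:1505.06657.

\bibitem{SeisWinkler} C.~Seis and D.~Winkler, Invariant manifolds for the thin film equation, arXiv:2212.02262.

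\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Taylor} M.~E.~Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{Vazquez} J.~L.~V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
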